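\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\R{{\mathcal R}}
\def\a{\alpha}
\def\b{\beta}
\def\f{\varphi}
\def\s{\sigma}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Gibbs rotational KMS states and the type I problem for nets on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
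\maketitle

\begin{abstract}
We construct a local M\"obius covariant net on $S^1$ with the trace class property which has, at every
inverse temperature $\b$, continuum many extremal rotational KMS states of type III$_{e^{-\b}}$.
None of them is a Gibbs state. Every infinite injective factor with separable predual is generated by a
locally normal representation of this net. This solves the problem of Longo and Tanimoto on the existence
of M\"obius covariant nets not of type I. For diffeomorphism covariant nets, we prove that the type I
property passes to all permutation orbifolds. This extends the classification of KMS states to these nets,
including the cyclic orbifold that had been left open.
\end{abstract}

\section{Introduction}
For a quantum system in a box, equilibrium at inverse temperature $\b$ is described by the Gibbs formula
$\f(x)=\Tr(e^{-\b H}x)/\Tr(e^{-\b H})$. For an infinite system one uses the KMS condition instead.
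The pure phases are then the extremal KMS states, and they typically generate factors of type III.

A chiral field theory on the circle, with the rotations as dynamics, has features of both situations.
The volume is finite and the conformal Hamiltonian $L_0$ has discrete spectrum, but the observables may have
a great many inequivalent representations. It is natural to ask whether each pure phase is the Gibbs state
of a single superselection sector.

Longo and Tanimoto \cite{LT} proved that this is so for every conformal (that is, diffeomorphism covariant)
net of type I. They verified the type I property for the completely rational nets, the
$\mathrm U(1)$-current net, the Virasoro nets and their finite tensor products. Their argument for the Gibbs
formula applies to any split M\"obius covariant net of type I \cite[Proposition 3.4]{LT}, so the question is
whether the type I hypothesis is really needed. In \cite[Section 3.3]{LT} they asked whether a M\"obius
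covariant net can fail to be of type I, and pointed to two undecided cases: infinite tensor products,
and the cyclic orbifold of a non-rational net.

Since then, Henriques and Tener \cite{HT} have shown that $e^{-\b L_0}$ is of trace class in the vacuum sector of
every conformal net. Mar\'in-Salvador \cite{MSa,MSb} has described the representations of finite orbifolds
without assuming rationality, extending work of M\"uger \cite{Mueger}. Neither result decides the type of a
general representation. Representations not of type I are familiar on Minkowski space \cite{DS}, and so are
type III states for the translation flow on the line \cite{CLTW}, but we know of no earlier example on the circle.

Our main result, Theorem \ref{th:main}, shows that the type I hypothesis cannot be removed for M\"obius
covariant nets, even when the trace class property holds. We construct a net with
\[
 \Tr e^{-\b L_0}\le \exp(6/\b^2),\qquad \b>0,
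\]
which has extremal rotational KMS states of type III$_{e^{-\b}}$ at every $\b$. Here $e^{-\b}$ is the largest
value of $\lambda$ for which type III$_\lambda$ is compatible with the periodicity of the rotations.
The same net has locally normal factor representations of type II$_\infty$ and of every type III$_\lambda$.

The net is an infinite tensor product, as suggested in \cite{LT}. The factors cannot be taken conformal,
because there would then be no KMS state at all (Proposition \ref{pr:nokms}). We use instead the
$\mathrm O(N)$-invariant parts of multiplets of generalized free fields. Infinite products of such multiplets
were used for another purpose by Doplicher and Piacitelli \cite{DP}. When $N$ is large, invariant observables
in a given interval can hardly tell one charged particle from the vacuum. This is a form of the convex-split
lemma of quantum information theory \cite{ADJ}. We can therefore put one particle in each of infinitely many
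factors without losing local normality. The observables of the whole circle see all these particles, and
their thermal motion produces the type III factor.

The other undecided case has the opposite answer. Theorem \ref{th:orbifold} shows that every permutation
orbifold of a type I conformal net is of type I, so its extremal KMS states are Gibbs states.
We do not decide whether \emph{every} diffeomorphism covariant net is of type I.

Section \ref{prelim} fixes the setting and introduces the building blocks. Section \ref{main} contains the
construction of the net and of its KMS states, and Section \ref{orbifolds} treats permutation orbifolds.
The remaining questions are collected in Section \ref{outlook}.

\section{Preliminaries}\label{prelim}
\subsection{Nets and their representations}
We use the definitions of \cite[Section 2]{LT}. An interval is an open, connected, non-empty and non-dense
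subset $I$ of $S^1$, and $|I|$ is its length. A \textbf{M\"obius covariant net} $(\A,U,\Omega)$ is an isotonous
and local family of von Neumann algebras $\A(I)$. It is covariant under a positive energy representation $U$
of the M\"obius group, with a cyclic vacuum $\Omega$ spanning the invariant vectors. We write
$\omega=\<\Omega,\cdot\,\Omega\>$, with inner products linear in the second variable.
The net is \textbf{conformal} if $U$ extends to a covariant, strongly continuous projective representation of the
orientation preserving diffeomorphisms, such that $\Ad U(\gamma)$ is trivial on $\A(I)$ whenever $\gamma$ is trivial on $I$.

For every M\"obius covariant net, $\Omega$ is cyclic and separating for $\A(I)$, Haag duality and additivity hold,
and the local algebras are factors, of type III if the net is non-trivial \cite{GL,FJ}.
In particular, for any $p\in S^1$, the algebras $\A(I)$ with $p\notin\overline I$ generate all bounded operators.
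The split property holds if $\Tr e^{-\b L_0}<\infty$ for all $\b>0$ \cite{BDL}, and also if the net is conformal \cite{MTW}.

A \textbf{representation} $\pi$ of $\A$ is a family of unital representations $\pi_I$ of $\A(I)$ on one
Hilbert space, compatible with inclusions. Equivalently, it is a representation of the universal algebra $C^*(\A)$.
It is \textbf{locally normal} if each $\pi_I$ is normal. We put $\pi(\A)''=\bigvee_I\pi_I(\A(I))$.
The net is \textbf{of type I} if $\pi(\A)''$ is of type I for every locally normal $\pi$.

\subsection{KMS states}
Let $\a_t$ be the rotation flow of $C^*(\A)$. A state $\f$ is a rotational \textbf{$\b$-KMS state} if, for all $x,y$,
the function $F(t)=\f(x\a_t(y))$ has a bounded continuous extension to the strip $0\le\operatorname{Im}z\le\b$,
analytic inside, with $F(t+i\b)=\f(\a_t(y)x)$. A KMS state is extremal if and only if its GNS
representation is factorial \cite[Section 5.3]{BR}. A \textbf{Gibbs state} is one of the form
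\[
 x\mapsto \Tr\big(e^{-\b L_0^\rho}\rho(x)\big)\big/\Tr\big(e^{-\b L_0^\rho}\big)
\]
with $\rho$ irreducible and $L_0^\rho$ generating the rotations. Its GNS representation generates a type I factor.

We shall need the following fact on the Connes invariant $S(M)$. Let $M=\bigotimes_k(B(\H_k),\f_k)$ be an infinite
tensor product with respect to faithful normal states, and let $0<q<1$. Suppose that, for $k$ in some subset of $\NN$,
the density of $\f_k$ has eigenvalues $\lambda_k$ and $q\lambda_k$, and that $\sum_k\lambda_k=\infty$. Then
\begin{equation}\label{ratio}
 q\in S(M).
\end{equation}
Indeed, $q$ belongs to the asymptotic ratio set by its definition \cite[Definition 3.2]{AW}, and this set is
contained in $S(M)$ \cite[Section 3.6]{Connes73}.

\subsection{Gauge invariant parts of generalized free fields}\label{blocks}
Let $d\ge2$ be an integer and $\K_d$ the irreducible representation of the M\"obius group with lowest weight $d$.
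It has an orthonormal basis $\psi_0,\psi_1,\dots$ with $L_0\psi_j=(d+j)\psi_j$. Second quantization gives a M\"obius
covariant net $\B_d$ on the symmetric Fock space $\F(\K_d)$, the net of the $(d-1)$-th derivative of the
current \cite{GLW}. Its $N$-th tensor power acts on
\[
 \F=\F(\K_d)^{\otimes N}=\F(\K_d\otimes\CC^N).
\]
The group $\mathrm O(N)$ acts on $\F$ through $\CC^N$. This action fixes the vacuum, commutes with the M\"obius group and
preserves each local algebra. The permutation matrices act by permuting the tensor factors.

Let $\H^0\subset\F$ be the subspace of invariant vectors. Write the isotypic component of the defining representation
as $\H^1\otimes\CC^N$, and identify $\H^1$ with $\H^1\otimes e_1\subset\F$. Then $\K_d\subset\H^1$, the vector $\psi_j$
corresponding to $\psi_j\otimes\Omega\otimes\cdots\otimes\Omega\in\F(\K_d)^{\otimes N}$. The algebras
\[
 \A_{d,N}(I)=\big(\B_d(I)^{\bar\otimes N}\big)^{\mathrm O(N)}
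\]
act faithfully on $\H^0$, where they form a M\"obius covariant net. Restriction to $\H^0$ and to $\H^1$ gives locally normal
representations $\rho^0$ and $\rho^1$ of this net. In both, the rotations are generated by the restriction of the
conformal Hamiltonian $L_0$ of $\F$. The next lemma is the usual argument of \cite{DHR}.

\begin{lemma}\label{lm:irr}
The representation $\rho=\rho^0\oplus\rho^1$ generates $B(\H^0)\oplus B(\H^1)$.
\end{lemma}
\begin{proof}
Fix $p\in S^1$. The algebras $\B_d(I)^{\bar\otimes N}$ with $p\notin\overline I$ form a directed family whose union is
$\s$-weakly dense in $B(\F)$. Averaging over $\mathrm O(N)$ is normal and maps this union onto the union of the
corresponding $\A_{d,N}(I)$. The latter is thus dense in the commutant of $\mathrm O(N)$, which is the direct sum of the algebras
of all bounded operators on the multiplicity spaces.
\end{proof}

\begin{lemma}\label{lm:char}
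Let $q=e^{-\b}$, and let $Z^0$, $Z^1$ be the traces of $q^{L_0}$ on $\H^0$, $\H^1$. Then
\[
 \log Z^0\le\min\Big\{\frac{2N}{\b},\ \frac{e^{-\b d}}{\b^2}\Big\},\qquad Z^1\le\frac{q^d}{1-q}\,Z^0 .
\]
\end{lemma}
\begin{proof}
Estimating $Z^0$ by the trace over all of $\F$ gives
\[
 \log Z^0\le -N\sum_{n\ge1}\log(1-q^n)=N\sum_{m\ge1}\frac{1}{m(e^{\b m}-1)}\le\frac{N\pi^2}{6\b}\le\frac{2N}\b .
\]
The finite energy vectors of $\F$ are the polynomials in the components of the $N$-vectors
$v_j=(\psi_j\otimes e_a)_{a=1}^N$, where $v_j$ has energy $d+j$. By the first fundamental theorem of invariant theory
for $\mathrm O(N)$ \cite{Weyl}, the invariant polynomials are generated by the products $v_i\cdot v_j$, $i\le j$. Hence
\[
 \log Z^0\le-\sum_{0\le i\le j}\log(1-q^{2d+i+j})=\sum_{m\ge1}\frac{q^{2dm}}{m(1-q^m)(1-q^{2m})}
 \le\sum_{m\ge1}\frac{q^{(2d-3/2)m}}{2\b^2m^3}\le\frac{q^d}{\b^2}.
\]
Here we used $1-e^{-x}\ge xe^{-x/2}$, $d\ge2$ and $\sum m^{-3}<2$.

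Now apply the same theorem with one additional vector, and keep the invariants that are linear in it. This shows that
the finite energy part of $\H^1$ is spanned by the products of some $\psi_j\otimes e_1$ with an invariant polynomial.
The bound on $Z^1$ follows.
\end{proof}

\section{KMS states which are not Gibbs states}\label{main}
\begin{theorem}\label{th:main}
There is a M\"obius covariant net $\A$ on $S^1$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\Tr e^{-\b L_0}\le\exp(6/\b^2)$ for every $\b>0$. In particular, $\A$ is split.
\item[\rm(b)] For every $\b>0$ there are extremal rotational $\b$-KMS states $\f_S$ on $C^*(\A)$, indexed by the infinite subsets
$S\subset\NN$. Their GNS representations are locally normal, mutually disjoint, and generate the injective factor of type
${\rm III}_{e^{-\b}}$. In particular, no $\f_S$ is a Gibbs state.
\item[\rm(c)] Every infinite injective factor with separable predual is isomorphic to $\pi(\A)''$ for some locally normal
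representation $\pi$.
\end{enumerate}
\end{theorem}
The three parts are proved in Sections \ref{net}, \ref{kms} and \ref{alltypes}.

\subsection{Hiding a charge}
We begin with a von Neumann algebraic version of the simplest case of the convex-split lemma \cite{ADJ}.

\begin{lemma}\label{lm:split}
Let $\R$ be a von Neumann algebra with a separating unit vector $\Omega$, and put $\omega=\<\Omega,\cdot\,\Omega\>$.
For $f\in\R_*$ define a normal functional on $\R^{\bar\otimes N}$ by
\[
 f^{(N)}=\frac1N\sum_{a=1}^N\omega^{\otimes(a-1)}\otimes f\otimes\omega^{\otimes(N-a)} .
\]
Then $\|f^{(N)}-f(1)\,\omega^{\otimes N}\|\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
Replacing $f$ by $f-f(1)\omega$, we may assume $f(1)=0$. Since $\Omega$ is separating, the functionals
$\<\zeta,\cdot\,\Omega\>$ are norm dense in $\R_*$ by the Hahn--Banach theorem. After subtracting multiples of $\omega$, we see that
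those with $\zeta\perp\Omega$ are dense among the functionals vanishing at $1$.

The maps $f\mapsto f^{(N)}$ are linear contractions, so it suffices to treat $f=\<\zeta,\cdot\,\Omega\>$ with $\zeta\perp\Omega$.
Let $\zeta_a$ be the tensor with $\zeta$ in place $a$ and $\Omega$ elsewhere. These vectors are mutually orthogonal and
$f^{(N)}=\<N^{-1}\sum_a\zeta_a,\cdot\,\Omega^{\otimes N}\>$. Hence $\|f^{(N)}\|\le\|\zeta\|/\sqrt N$.
\end{proof}

To compare the one-particle states of $\A_{d,N}$ with the vacuum, put
\[
 g_{ij}(x)=\<\psi_i,\rho^1(x)\psi_j\>-\delta_{ij}\,\omega(x).
\]

\begin{lemma}\label{lm:hide}
For fixed $d,i,j$ and $\ell<2\pi$, we have
\[
 \lim_{N\to\infty}\ \sup_{|I|\le\ell}\big\|g_{ij}|_{\A_{d,N}(I)}\big\|=0 .
\]
\end{lemma}
\begin{proof}
A rotation only multiplies $g_{ij}$ by a phase, so it is enough to consider one interval $I$ of length $\ell$.
Let $f=\<\psi_i,\cdot\,\psi_j\>\in\B_d(I)_*$, so that $f(1)=\delta_{ij}$. An element $x\in\A_{d,N}(I)$ is invariant under permutations of
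the tensor factors. Therefore
\[
 \<\psi_i,\rho^1(x)\psi_j\>=(f\otimes\omega^{\otimes(N-1)})(x)=f^{(N)}(x),
\]
and Lemma \ref{lm:split} applies.
\end{proof}

\subsection{The net}\label{net}
We choose integers $d_k$, $N_k$ recursively, starting from $d_1=2$. Given $d_k$, Lemma \ref{lm:hide} provides $N_k\ge d_k$ such that the
functionals $g^k_{ij}$ of the net $\A_k=\A_{d_k,N_k}$ satisfy
\begin{equation}\label{small}
 \sum_{i,j=0}^k\big\|g^k_{ij}|_{\A_k(I)}\big\|\le2^{-k}\qquad\text{whenever }|I|\le2\pi-1/k .
\end{equation}
We then put $d_{k+1}=2N_k$. In particular $N_{k+1}\ge2N_k$. From now on, an index $k$ on an object of Section \ref{blocks}
refers to $\A_k$.

Let $\A(I)=\bigotimes_k\A_k(I)$ and $U=\bigotimes_kU_k$, the tensor products being taken with respect to the vacuum vectors.
This is a M\"obius covariant net, see \cite[Section 6]{CW}.

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
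We have $\log\Tr e^{-\b L_0}=\sum_k\log Z_k^0$. Let $m\ge0$ be the number of indices $k$ with $N_k\le1/\b$.
We estimate the terms by Lemma \ref{lm:char}. The first $m$ terms contribute at most $\sum_{k\le m}2N_k/\b\le4/\b^2$,
and the next one at most $1/\b^2$. For $j\ge1$ we have
\[
 d_{m+1+j}=2N_{m+j}\ge2^jN_{m+1}>2^j/\b ,
\]
so the remaining terms contribute at most $\b^{-2}\sum_{j\ge1}e^{-2^j}\le1/\b^2$. Thus
\begin{equation}\label{sum}
 \sum_k\log Z^0_k\le6/\b^2 .
\end{equation}
The split property follows by \cite{BDL}.
\end{proof}

\subsection{A criterion for local normality}
Put $\M_k=B(\H_k^0)\oplus B(\H_k^1)$. Let $e^k_{ij}\in B(\H^1_k)$ be the matrix units of the vectors $\psi_j$, and let $P_k\in\M_k$ be the
projection onto
\[
 \CC\Omega_k\oplus\operatorname{span}\{\psi_0,\dots,\psi_k\}.
\]
By the definition of $g_{ij}^k$,
\begin{equation}\label{compress}
 P_k\rho_k(b)P_k-\omega_k(b)P_k=\sum_{i,j=0}^k g^k_{ij}(b)\,e^k_{ij},\qquad b\in\A_k(I).
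\end{equation}

\begin{proposition}\label{pr:normal}
Let $\pi_k$, $k\in\NN$, be mutually commuting normal unital representations of the $\M_k$ on a Hilbert space $\H$.
Suppose that the increasing sequence of projections $Q_m=\prod_{k>m}\pi_k(P_k)$ converges strongly to $1$.
Then there is a unique locally normal representation $\pi$ of $\A$ on $\H$ which restricts to $\pi_k\circ\rho_k$ on each $\A_k$.
Moreover $\pi(\A)''=\bigvee_k\pi_k(\M_k)$.
\end{proposition}
\begin{proof}
Fix $I$ and put $\R_n=\A_1(I)\bar\otimes\cdots\bar\otimes\A_n(I)\subset\A(I)$. Each $\M_k$ is a direct sum of two type I factors, so
$\pi_1,\dots,\pi_n$ define a normal representation of $\M_1\bar\otimes\cdots\bar\otimes\M_n$. Composing it with
$\rho_1\otimes\cdots\otimes\rho_n$ gives a normal representation $\s_n$ of $\R_n$. Let $E_n:\A(I)\to\R_n$ be the slice map given by the
vacuum states of the remaining factors. The maps $\theta_n=\s_n\circ E_n$ are normal, unital and completely positive.

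Let $x\in\A(I)$, $k=n+1$ and $y=E_k(x)\in\R_n\bar\otimes\A_k(I)$. Then $E_n(x)=(\id\otimes\omega_k)(y)$, and
\[
 \pi_k(P_k)\big(\theta_{n+1}(x)-\theta_n(x)\big)\pi_k(P_k)
 =\sum_{i,j=0}^k\s_n\big((\id\otimes g^k_{ij})(y)\big)\,\pi_k(e^k_{ij}).
\]
For an elementary tensor $y$ this follows from \eqref{compress}, and both sides are normal in $y$.
If $n\ge m$, then $Q_m\le\pi_k(P_k)$. If also $|I|\le2\pi-1/k$, we obtain from \eqref{small} that
\[
 \big\|Q_m\big(\theta_{n+1}(x)-\theta_n(x)\big)Q_m\big\|\le2^{-n-1}\|x\| .
\]
Therefore the normal functionals $\<\xi,\theta_n(\cdot)\eta\>$ converge in norm for $\xi,\eta\in\bigcup_mQ_m\H$.
This subspace is dense and $\|\theta_n\|=1$, so the same holds for all $\xi,\eta\in\H$.

The limit defines a normal map $\pi_I:\A(I)\to B(\H)$ which agrees with $\s_n$ on $\R_n$. As $\bigcup_n\R_n$ is a $\s$-weakly dense
$*$-subalgebra, $\pi_I$ is a representation. It is determined by its restrictions to the $\A_k(I)$. This gives uniqueness and
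compatibility with inclusions of intervals. The last assertion follows from Lemma \ref{lm:irr}.
\end{proof}

\subsection{KMS states of type III}\label{kms}
\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Fix $\b>0$ and an infinite set $S\subset\NN$, and put $q=e^{-\b}$. Let $s(k)=1$ for $k\in S$ and $s(k)=0$ otherwise.
Let $\f_k$ be the state on $B(\H_k^{s(k)})$ with density $q^{L_0}/Z_k^{s(k)}$, and consider the injective factor
\[
 M=\bigotimes_k\big(B(\H_k^{s(k)}),\f_k\big)
\]
in the GNS representation of the product state. The GNS vector $\Phi$ is cyclic and separating.
Let $\pi_k:\M_k\to M$ be the projection onto the summand $B(\H_k^{s(k)})$ followed by the inclusion, and regard $\f_k$ as a state on $\M_k$.

We first check the hypothesis of Proposition \ref{pr:normal}. For $k\notin S$ we have $\f_k(P_k)=1/Z_k^0$.
For $k\in S$, Lemma \ref{lm:char} gives
\[
 \f_k(P_k)=\frac{q^{d_k}(1-q^{k+1})}{(1-q)Z^1_k}\ge\frac{1-q^{k+1}}{Z_k^0}.
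\]
In both cases $1-\f_k(P_k)\le q^{k+1}+\log Z_k^0$, which is summable by \eqref{sum}. Hence
$\<\Phi,Q_m\Phi\>=\prod_{k>m}\f_k(P_k)\to1$. Since $Q_m\in M$ and $\Phi$ is separating, $Q_m\to1$ strongly.
We obtain a locally normal representation $\pi$ of $\A$ with $\pi(\A)''=M$. It is the GNS representation of the state
\[
 \f_S=\<\Phi,\pi(\cdot)\Phi\> .
\]

The modular group $\s^\Phi$ of the product state acts on the $k$-th factor by $\s^\Phi_t=\Ad e^{-i\b tL_0}$. Thus
\[
 \s^\Phi_t\circ\pi=\pi\circ\a_{-\b t}
\]
on each $\A_k(I)$. By local normality this holds on $\A(I)$, and so on all of $C^*(\A)$. The modular condition now says that
$\f_S$ is a rotational $\b$-KMS state. It is extremal because $M$ is a factor.

We next determine the type. The spectrum of the modular operator of $\Phi$, and hence $S(M)$, is contained in $\{0\}\cup q^{\ZZ}$.
For $k\in S$, the vectors $\psi_0$ and $\psi_1$ are eigenvectors of the density of $\f_k$, with eigenvalues $\lambda_k$ and $q\lambda_k$, where
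\[
 \lambda_k=\frac{q^{d_k}}{Z_k^1}\ge\frac{1-q}{Z_k^0}\ge(1-q)e^{-6/\b^2}.
\]
As $S$ is infinite, $\sum_{k\in S}\lambda_k=\infty$, and $q\in S(M)$ by \eqref{ratio}. The non-zero elements of $S(M)$ form a group,
so $S(M)=\{0\}\cup q^\ZZ$ and $M$ is of type III$_q$.

Finally, let $k\in S\setminus S'$. The GNS representations of $\f_S$ and $\f_{S'}$ restrict on $\A_k$ to multiples of $\rho_k^1$ and $\rho_k^0$
respectively. These are disjoint by Lemma \ref{lm:irr}.
\end{proof}

\begin{remark}\label{rm:types}
On any M\"obius covariant net we have $\a_{2\pi}=\id$. The modular group of a rotational $\b$-KMS state therefore has period $2\pi/\b$,
and an extremal such state can be of type III$_\lambda$ only if $\lambda=0$ or $\lambda=e^{-n\b}$ with $n\ge1$ an integer.
The states $\f_S$ attain the largest of these values. For conformal nets the rotations are inner and type III does not occur
\cite[Lemma 3.5]{LT}. In particular, $\A$ is not conformal.
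\end{remark}

\subsection{Representations of all types}\label{alltypes}
\begin{proof}[Proof of Theorem \ref{th:main}(c)]
Let $R$ be an infinite injective factor with separable predual, in standard form. It is approximately finite dimensional \cite{Connes76}.
By \cite{Marechal,EW}, such a factor is generated by a representation of the UHF algebra $\mathfrak U=\bigotimes_kM_2(\CC)$.
Hence there is a state $\phi$ on $\mathfrak U$ whose GNS representation generates $R$.

Put $p_k=e^k_{00}+e^k_{11}\le P_k$ and identify $p_k\M_kp_k$ with the $k$-th factor of $\mathfrak U$. The formula
\[
 x_1\otimes\cdots\otimes x_n\mapsto\phi(p_1x_1p_1\otimes\cdots\otimes p_nx_np_n)
\]
defines a state on the algebraic infinite tensor product $\mathcal D$ of the $\M_k$. Its GNS representation, with cyclic vector $\Psi$,
is given by commuting normal representations $\pi_k$ of the $\M_k$. It acts on a separable Hilbert space $\H$.

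We have $\pi_k(p_k)\Psi=\Psi$ for all $k$, so $Q_m$ fixes $x\Psi$ whenever $x\in\mathcal D$ involves only the first $m$ factors.
Thus $Q_m\to1$, and Proposition \ref{pr:normal} gives a locally normal representation $\pi$ of $\A$ which generates $M=\bigvee_k\pi_k(\M_k)$.

Let $p=\prod_k\pi_k(p_k)\in M$. Since $p\Psi=\Psi$ and $\Psi$ is cyclic, $p$ has central support $1$. The maps $y\mapsto\pi_k(y)p$, for $y\in p_k\M_kp_k$,
define a representation of $\mathfrak U$ on $p\H$. It generates $pMp$, and $\Psi$ is a cyclic vector for it which induces $\phi$.
Therefore $pMp\cong R$. It follows that $M$ is a factor and $p$ is infinite. So $p$ is equivalent to $1$ and $M\cong R$.
\end{proof}

\subsection{Tensor products of conformal nets}
The growth of the dimensions $d_k$ cannot be dispensed with by using conformal building blocks.
A stress-energy tensor in each factor already prevents thermal equilibrium.

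\begin{proposition}\label{pr:nokms}
Let $\C=\bigotimes_k\C_k$ be the infinite tensor product of non-trivial conformal nets. Then $C^*(\C)$ has no rotational $\b$-KMS state
for any $\b>0$.
\end{proposition}
\begin{proof}
Suppose that $\f$ is such a state. It is locally normal by \cite[Lemmas 2.4 and 2.5]{LT}, whose proofs only use that the local algebras are
$\s$-finite and properly infinite. Fix intervals with $\overline I\subset J$. A normal state on $\C(J)$ is a norm limit of product states
which equal the vacuum on all but finitely many factors, these last being taken together as one factor. Hence
\begin{equation}\label{tail}
 \big\|(\f-\omega)|_{\C_k(J)}\big\|\to0\qquad(k\to\infty).
\end{equation}

Let $T_k$ be the stress-energy tensor of $\C_k$ and $c_k\ge1/2$ its central charge. Choose a real test function $f$ supported in $I$ whose second
Fourier coefficient is non-zero, and put $X_k=T_k(f)/\sqrt{c_k}$. By the Virasoro relations, the component of $X_k\Omega$ of energy $2$ has a
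non-zero norm independent of $k$. Also, $\|T_k(f)^2\Omega\|^2$ is a polynomial in $c_k$ of degree at most two, with coefficients depending only on $f$,
so $\|X_k^2\Omega\|$ is bounded. Since $|\sin y-y|\le y^2/2$, we can fix $\varepsilon>0$ so small that the self-adjoint contractions
$x_k=\sin(\varepsilon X_k)\in\C_k(I)$ have the following property: the component of $x_k\Omega$ of energy $2$ stays bounded away from zero.

Let $a_{k,n}$ and $b_{k,n}$ be the Fourier coefficients of
\[
 F_k(t)=\f(x_k\a_t(x_k)),\qquad G_k(t)=\omega(x_k\a_t(x_k)).
\]
The KMS condition gives $a_{k,-n}=e^{-\b n}a_{k,n}$, and $|a_{k,n}|\le1$. On the other hand $b_{k,-n}=0$ for $n>0$, and $\inf_kb_{k,2}>0$.

Along a subsequence, $F_k-G_k$ has a weak$^*$ limit $D\in L^\infty(S^1)$. The negative Fourier coefficients of $D$ decay like $e^{-\b|n|}$, so $D$ is the
boundary value of a bounded holomorphic function on the annulus $e^{-\b/2}<|z|<1$. By \eqref{tail}, $D$ vanishes on an arc around $t=0$. Thus $D=0$.
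Along this subsequence, $a_{k,-2}\to0$. Then $a_{k,2}\to0$, and so $b_{k,2}\to0$, a contradiction.
\end{proof}

\section{Permutation orbifolds}\label{orbifolds}
We now turn to conformal nets. For a subgroup $G$ of the symmetric group $S_n$, the permutation orbifold $(\A^{\otimes n})^G$ is the
fixed point net under the action of $G$ on the tensor factors. It is again a conformal net. The case $G=S_2$ is the cyclic orbifold of
\cite[Section 3.3]{LT}.

Let $g$ be an automorphism of a conformal net $\B$. For an open interval $I\subset\RR$ of length less than $2\pi$, we write $\B(I)$ for the algebra of
its image in $S^1=\RR/2\pi\ZZ$. A \textbf{$g$-twisted representation} is a family of normal representations $\pi_I$ of these algebras on one
Hilbert space, compatible with inclusions, such that $\pi_{I+2\pi}=\pi_I\circ g$. Up to the convention $g\leftrightarrow g^{-1}$, this is the
definition of \cite{MSa} written on the universal cover.

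We use the main theorem of \cite{MSb}. It states that, for a faithful action of a finite group $G$ on any conformal net $\B$, the $W^*$-category of
representations of $\B^G$ on separable Hilbert spaces is equivalent to the $G$-equivariantization of the category of $G$-twisted representations of $\B$.
In particular, for each such representation $\rho$ of $\B^G$ there are $g$-twisted representations $\pi^g$ of $\B$, $g\in G$, and an action of $G$ on $\E$, such that
\begin{equation}\label{equiv}
 \rho(\B^G)'\cong\E^G,\qquad\text{where }\ \E=\bigoplus_{g\in G}\pi^g(\B)' .
\end{equation}

It remains to control the twisted representations. We do so by unwinding each cycle, reversing the construction of \cite{BDM,LX}.
This requires a gluing lemma, of the kind found in \cite[Section 1]{BDH}.

\begin{lemma}\label{lm:glue}
Let $\A$ be a conformal net and $0<\ell\le\pi$. Suppose that normal unital representations $\s_I$ of $\A(I)$ on one Hilbert space are given for $|I|<\ell$.
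Suppose also that they are compatible with inclusions, and that their ranges commute for disjoint intervals. Then they extend to a locally normal
representation of $\A$, which generates the same von Neumann algebra.
\end{lemma}
\begin{proof}
Call a diffeomorphism $\gamma$ small if it is supported in an interval $K$ with $|K|<\ell/3$. Then $U(\gamma)\in\A(K)$ by Haag duality, and we put
$u_\gamma=\s_K(U(\gamma))$. For $|J|<\ell/3$ we have
\begin{equation}\label{cov}
 \Ad u_\gamma\circ\s_J=\s_{\gamma J}\circ\Ad U(\gamma)\quad\text{on }\A(J).
\end{equation}
Indeed, if $J\cap K=\emptyset$, both sides equal $\s_J$. Otherwise $J\cup K$ is an interval of length less than $\ell$ which contains $\gamma J$,
and the identity can be checked within $\s_{J\cup K}$.

Small diffeomorphisms generate the group of orientation preserving diffeomorphisms. Given any interval $I$, we can thus choose a product
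$\gamma=\gamma_m\cdots\gamma_1$ of small ones with $|\gamma I|<\ell$. Put $u=u_{\gamma_m}\cdots u_{\gamma_1}$ and
\[
 \hat\s_I=\Ad u^*\circ\s_{\gamma I}\circ\Ad U(\gamma).
\]
This is a normal representation of $\A(I)$. By \eqref{cov}, applied $m$ times, it agrees with $\s_J$ on all sufficiently short intervals $J\subset I$.
By additivity, these two properties determine $\hat\s_I$. Hence the family $\hat\s$ extends $\s$, is compatible with inclusions, and generates
the same algebra.
\end{proof}

\begin{lemma}\label{lm:twisted}
Let $\A$ be a conformal net of type I and $g\in S_n$. Every $g$-twisted representation $\pi$ of $\A^{\otimes n}$ generates a von Neumann algebra of type I.
\end{lemma}
\begin{proof}
Let $\pi^i_I$ be the restriction of $\pi_I$ to the $i$-th tensor factor, so that $\pi^i_{I+2\pi}=\pi^{g(i)}_I$. Let $I,J\subset\RR$ be intervals of length
less than $\pi$. There is $m\in\ZZ$ such that $I$ and $J+2\pi m$ lie in one interval $L$ of length less than $2\pi$. Both $\pi^i_I$ and
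$\pi^j_J=\pi^{g^{-m}(j)}_{J+2\pi m}$ are restrictions of $\pi_L$. So their ranges commute, unless $j=g^m(i)$ and $I$ meets $J+2\pi m$.

For a cycle $C$ of $g$, let $M_C$ be the von Neumann algebra generated by the ranges of all $\pi_I^i$ with $i\in C$. By the preceding remark and
additivity, the algebras $M_C$ commute with each other, and together they generate $\pi(\A^{\otimes n})''$.

Let $C$ have length $r$ and fix $i\in C$. The family $I\mapsto\pi^i_I$ has period $2\pi r$ and generates $M_C$. For an interval $I\subset S^1$ with $|I|<\pi/r$,
choose a lift $\tilde I\subset\RR$ and a diffeomorphism $\gamma$ of $S^1$ which coincides with $t\mapsto rt$ on $I$. Put
\[
 \s_I=\pi^i_{r\tilde I}\circ\Ad U(\gamma)|_{\A(I)} .
\]
This does not depend on the lift, by periodicity, nor on $\gamma$, by conformal covariance. The $\s_I$ are compatible with inclusions.
Their ranges commute for disjoint intervals by the first paragraph, since $g^m(i)=i$ only when $r$ divides $m$.
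By Lemma \ref{lm:glue}, $M_C$ is generated by a locally normal representation of $\A$, so it is of type I.

Finally, choose in each $M_C$ an abelian projection with central support $1$. The product of these projections is abelian and has central support $1$
in $\bigvee_CM_C$. This algebra is therefore of type I.
\end{proof}

\begin{theorem}\label{th:orbifold}
Let $\A$ be a conformal net of type I and $G$ a subgroup of $S_n$. Then $(\A^{\otimes n})^G$ is of type I. Its extremal rotational KMS states are
Gibbs states in irreducible representations, and every rotational KMS state is an integral of such states.
\end{theorem}
\begin{proof}
We may assume that $\A$ is non-trivial, so that $G$ acts faithfully on $\B=\A^{\otimes n}$. A locally normal representation of $\B^G$ is a direct sum of
cyclic ones, and these act on separable Hilbert spaces \cite[Proposition 2.2]{LT}. It thus suffices to consider a representation $\rho$ as in \eqref{equiv}.

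By Lemma \ref{lm:twisted}, $\E$ is of type I. Averaging over $G$ is a normal conditional expectation onto $\E^G$, and the range of a normal conditional
expectation on a type I algebra is of type I \cite{Tomiyama}. So $\rho(\B^G)'$ is of type I, and hence so is $\rho(\B^G)''$.
The statement on KMS states now follows from \cite[Theorem 3.7]{LT}.
\end{proof}

For instance, the theorem applies to all permutation orbifolds of the Virasoro nets, for every central charge, and of the $\mathrm U(1)$-current net.
It can also be iterated.

\section{Outlook}\label{outlook}
Theorem \ref{th:main} shows that locality, M\"obius covariance and the trace class property do not force rotational equilibrium states to be Gibbs states.
A proof of the Gibbs property for all conformal nets must therefore use diffeomorphism covariance for more than the vacuum trace class property of \cite{HT}.
That case remains open. By \cite[Lemmas 3.5 and 3.6]{LT}, a counterexample would be a KMS state of type II$_\infty$, and our method does not produce one.
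We do not know whether the types II$_\infty$, III$_0$ or III$_{e^{-n\b}}$ with $n\ge2$ occur for extremal rotational KMS states of any M\"obius covariant net.

It would also be interesting to extend Theorem \ref{th:orbifold} to arbitrary finite groups of automorphisms. By \eqref{equiv}, it would be enough to show that the
representations of a type I conformal net twisted by an automorphism of finite order are again of type I.

\end{document}
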